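\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Motion of the Center of Mass\\ of a Self-Gravitating Body in Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
\\
\noindent {\sl A body or black hole of finite mass and size is shown to have a
world line whose acceleration equals that due to the spin-curvature force, up
to a tidal term of the Newtonian form and a self-field term that does not
involve the surface gravity. No limit is taken, and nothing is assumed about
the interior.}
\\

In Newtonian gravitation, the field of a body exerts no net force on that
body. Its center of mass therefore falls freely in the external field, up to
an error of the order of the squared radius times the gradient of the tidal
field. This statement concerns a single body, holds at every instant, and is
indifferent to the strength of the body's own gravity.

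The basic theorem on motion in general relativity is weaker. Ehlers and
Geroch \cite{EG}, extending \cite{GJ}, showed that a timelike curve is a
geodesic if arbitrarily thin tubes about it can hold matter obeying the
dominant energy condition, with metrics arbitrarily $C^1$-close to the
background. For one body, of mass $m$ and radius $R$, their argument bounds
the self-acceleration only by the surface gravity $m/R^2$, and it does not
apply to black holes. They left open the problem of finding a relativistic
counterpart of the Newtonian estimate. Their hypotheses have since been relaxed
in various ways \cite{BPPR,GW18}. Geroch and Weatherall \cite{GW18} again
raised the problem of bounding the non-geodesic motion of a given extended
body, and regarded a general bound as out of reach.

The form that the answer should take is known. A spinning test body feels the
force of Mathisson and Papapetrou \cite{MP,Dixon}. Thorne and Hartle \cite{TH},
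whose work is the closest to ours, extended this law to slowly changing,
strongly gravitating bodies by surface integrals and matched expansions, with
order-of-magnitude errors. Gralla and Wald \cite{GW08} derived it, together with
the first-order self-force, as a statement about Taylor coefficients of
one-parameter families with suitable smoothness properties; see \cite{PPV} for
related expansions and \cite{Hintz} for the construction of such families.
Harte \cite{Harte12} obtained exact laws for material bodies in terms of an
effective metric. These reduce to the test-body laws if that metric varies
slowly across the body. As far as I know, none of these works bounds the error
for an individual solution of Einstein's equation. We shall prove such a bound,
and recover the theorem of \cite{EG} from the same argument.

We use Wald's sign conventions and geometrical units. Let $g_{ab}$ be a smooth
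Lorentz metric, and $\gamma$ a smooth timelike curve, with unit tangent $u^a$
and acceleration $A^a$. Its proper time $t$ ranges over an interval $I$, which
may be infinite. In Fermi coordinates $(t,x^i)$ about $\gamma$,
\[
g=g^0+e,\qquad g^0=-(1+A_ix^i)^2dt^2+dx^idx^i ,
\]
where $g^0$ is flat, and $e$ and $\partial e$ vanish on $\gamma$. Set $r=|x|$.
All norms and distances are the Euclidean ones of these coordinates. Indices,
$\nabla_a$ and $R_{abcd}$ refer to $g_{ab}$.

Given a radius $\rho$ and a symmetric field $h_{ab}$, write
$H=(h_{\mu\nu},\rho\nabla_\lambda h_{\mu\nu})$. Let $\langle H\rangle$ be the
average of this pair of tensors over rotations of the $x^i$, and set
\[
H^\dagger(t,x)=\bigl(h_{\mu\nu}(t,-x),\ -\rho(\nabla_\lambda h_{\mu\nu})(t,-x)\bigr).
\]
Finally, for positive lengths $m,R,\rho,L$ and numbers $0\le\epsilon\le1$ and
$\eta\ge0$, set
\begin{equation}
\ell=R+m\log\frac{\rho}{R},\qquad
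\Delta=\frac{\epsilon\,(R^2+m\rho)}{L^3}+\frac{\eta\,m}{\rho^2}.
\label{Delta}
\end{equation}

\noindent{\bf Theorem.} {\em For every $\kappa\ge1$ there are positive numbers
$c$ and $C$, depending only on $\kappa$, with the following property. Let
$m\le cR$, $\,4R\le\rho\le cL$ and $\Delta L\le c$, and suppose that, for all
$t\in I$:

i) the Fermi coordinates cover $r\le L/2$, and there $g_{ab}$ is vacuum, with
$|\partial^pe|\le\epsilon L^{-p}$ for $0\le p\le5$ and
$|d^pA^i/dt^p|\le L^{-p-1}$ for $0\le p\le3$;

ii) $\tilde g_{ab}=g_{ab}+h_{ab}$ is a smooth vacuum metric on $R\le r\le\rho$,
with $|h|+r|\nabla h|\le\kappa m/r$;

iii) on each coordinate sphere with $R\le r\le2R$,
\[
\frac1{16\pi}\oint(\partial_jh_{ij}-\partial_ih_{jj})\,dS^i\ \ge\ m;
\]

iv) $\rho|A|\le\eta$, and on the shell $\rho/2\le r\le\rho$,
\[
|H-H^\dagger|\le\eta m/\rho,\qquad |H-\langle H\rangle|\le\eta mL/\rho^2 .
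\]
Then, for $t$ at distance at least $L$ from the ends of $I$, there is a smooth
timelike curve $z(t)$, within distance $C(\ell+\Delta L^2)$ of $\gamma(t)$,
carrying a mass $M$ and an antisymmetric spin tensor $S^{ab}$, whose unit
tangent $w^a$ and acceleration $a^a$ satisfy $|w|\le C$ and
\begin{equation}
\Bigl|\,a^a+\frac1{2M}R^a{}_{bcd}\,w^bS^{cd}\Bigr|\le C\Delta
\label{main}
\end{equation}
at every point. Furthermore $m/2\le M\le Cm$ and $|S|\le Cm\ell$, and, with $s$
the proper time of $z$,
\begin{equation}
\Bigl|\frac{dM}{ds}\Bigr|\le Cm\Delta,\qquad
\Bigl|\frac{DS}{ds}\Bigr|\le Cm\Delta L,\qquad
|S^{ab}w_b|\le Cm\ell\Delta L .
\label{aux}
\end{equation}}

The body occupies the region $r<R$, where $\tilde g_{ab}$ need not even be
defined. By i), the external field varies on the scale $L$, and has curvature
of order at most $\epsilon/L^2$. Condition ii) says that the field of the body
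is no larger than a Coulomb field, and iii) that the body has mass. There is no
energy condition, and no restriction on second derivatives of $h_{ab}$. Nor is
$h_{ab}$ required to change slowly. The quantities $z$, $M$ and $S^{ab}$ will be
constructed from explicit integrals of $h_{ab}$ and its first derivative. The
constants do not depend on the length of $I$.

Condition iv) only records how nearly even and round the self-field is on one
distant shell. It follows from i) and ii) if we take $\eta=8\kappa$. Thus, when
ii) holds out to $\rho=cL$ and $R/L$ is small enough, conditions i)--iii) alone
bound the left side of (\ref{main}) by a multiple of
\begin{equation}
\epsilon R^2/L^3+m/L^2 .
\label{simple}
\end{equation}
The first term is the Newtonian one. The second replaces the $m/R^2$ of
\cite{EG}. For a black hole, with $R$ a large fixed multiple of $m$, the surface
gravity diverges as $m\to0$, whereas (\ref{simple}) is of order $m/L^2$.

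With iv) we do better. Suppose that $\eta\lesssim(R/L)^2+\epsilon$, which allows
for the quadrupole field of the body and for distortion by the external field.
If also $m\le\epsilon L$ and $mL\le R^2$, as for the Earth in the field of the
Sun, then $\Delta\lesssim\epsilon R^2/L^3$, and the Newtonian term alone
remains. For the scales of the Earth, ignoring numerical constants, $m/R^2$,
$m/L^2$ and $\epsilon R^2/L^3$ are about $10$, $10^{-8}$ and $10^{-11}$
m/sec$^2$. The spin term in (\ref{main}) can be of first order in the size of
the body, and so must be kept.

Several ingredients of the proof are borrowed. That the exterior field
determines the motion goes back to \cite{EIH}. We use the linearized Einstein
tensor as a conserved source, as in \cite{AD,GW08}, together with a
superpotential of the kind introduced in \cite{Freud}. Momentum is defined by
approximate Killing fields, as in \cite{Dixon,EG,Harte08}, obtained here from
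Killing transport \cite{G69}. The center-of-mass condition is that of
\cite{Tul,Dixon}, and the use of parity is suggested by \cite{RT,Gralla}.
\\

\noindent{\bf Proof of the Theorem:} Choose units in which $L=1$. The constants
implied by $O(\ )$ depend only on $\kappa$, and $c$ is taken small compared with
them. Since $m\le R$, we have $\ell\le\rho$ and $\ell^2=O(R^2+m\rho)$. Hence
\begin{equation}
\epsilon\ell^2=O(\Delta).
\label{l2}
\end{equation}

We first replace the body by a conserved source in the background. Let
$B^c{}_{ab}=\frac12\tilde g^{cd}(\nabla_ah_{bd}+\nabla_bh_{ad}-\nabla_dh_{ab})$,
where $\tilde g^{ab}$ is the inverse of $\tilde g_{ab}$. With $\delta$ the
generalized Kronecker symbol, the mixed Einstein tensor of $\tilde g_{ab}$ is
\[
\tilde G^a{}_b=-\tfrac14\,\delta^{acd}_{bef}\,\tilde g^{ek}
\bigl(R_{cdk}{}^f-2\nabla_cB^f{}_{dk}+2B^l{}_{kc}B^f{}_{dl}\bigr).
\]
Therefore
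\begin{equation}
\frac{\tilde G^a{}_b}{8\pi}=\nabla_cU^{ac}{}_b+V^a{}_b,\qquad
U^{ac}{}_b=\frac1{16\pi}\,\delta^{acd}_{bef}\,\tilde g^{ek}B^f{}_{dk}.
\label{UV}
\end{equation}
Here $U$ is antisymmetric in $a,c$. The tensor $V$ is the sum of a term
quadratic in $\nabla h$ and a term linear in $R_{abcd}$, with coefficients smooth
in $g$ and $h$. It vanishes when $h$ is identically zero. Denote by $U_1$ and
$V_1$ the linearizations of $U$ and $V$ at $h=0$.

Fix a smooth nondecreasing function $\theta_0$, equal to $0$ near
$(-\infty,1]$ and to $1$ near $[2,\infty)$. Set $\theta=\theta_0(r/R)$ and
$\chi=1-\theta_0(2r/\rho)$. The tensor
\[
\tau^{ab}=\nabla_cU_1^{acb}[\theta h]+V_1^{ab}[\theta h]
\]
is defined throughout $r\le\rho$. Being, up to a factor, a linearized Einstein
tensor on a vacuum background, it is symmetric and conserved. Subtracting
$\theta$ times (\ref{UV}), which vanishes by ii), we obtain
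$\tau^{ab}=q^{ab}+\nabla_cW^{acb}$, where
\begin{align*}
W^{acb}&=U_1^{acb}[\theta h]-\theta U^{acb}[h],\\
q^{ab}&=V_1^{ab}[\theta h]-\theta V^{ab}[h]+U^{acb}[h]\nabla_c\theta .
\end{align*}
These vanish for $r\le R$, and their terms linear in $h$ cancel for $r\ge2R$.
So, by ii),
\begin{equation}
|q|+|W|/r=O(\mu),\qquad
\mu=\begin{cases}m/R^3,& r\le2R,\\ m^2/r^4,& 2R<r\le\rho.\end{cases}
\label{mu}
\end{equation}
On each slice $t=$ const,
\begin{equation}
\int\mu\,d^3x=O(m),\quad \int r\mu\,d^3x=O(m\ell),\quad
\epsilon\int r^2\mu\,d^3x=O(m\Delta).
\label{moments}
\end{equation}

For any field $\xi_a$, set $k_{ab}=\nabla_{(a}\xi_{b)}$ and
\[
j^a=q^{ab}\xi_b-W^{acb}\nabla_{[c}\xi_{b]}
=\tau^{ab}\xi_b-\nabla_c(W^{acb}\xi_b)+W^{acb}k_{cb}.
\]
The three terms on the right have divergences $\tau^{ab}k_{ab}$, zero, and
$(q^{cb}-\tau^{cb})k_{cb}+W^{acb}\nabla_ak_{cb}$, respectively. Thus
\begin{equation}
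\nabla_aj^a=q^{ab}k_{ab}+W^{acb}\nabla_ak_{cb}.
\label{div}
\end{equation}
Neither $j^a$ nor the right side of (\ref{div}) contains second derivatives of
$h_{ab}$.

We next choose the fields $\xi_a$. Let $v_a$ and $\omega_{ab}=-\omega_{ba}$ obey
along $\gamma$ the equations of Killing transport,
\begin{equation}
\dot v_b=u^a\omega_{ab},\qquad \dot\omega_{bc}=-R_{bcad}u^av^d,
\label{KT}
\end{equation}
a dot denoting $u^a\nabla_a$. They may be prescribed freely at any one time. In
estimates on a given slice we take $|v|+|\omega|\le1$ there. Set
\[
\xi=(v_0+x^j\omega_{j0})(1+A_ix^i)\,dt+(v_i+x^j\omega_{ji})\,dx^i+\zeta .
\]
Here the components of $\zeta$ are quadratic forms in $x$, chosen so that the
tensor $K_{abc}=\nabla_a\nabla_b\xi_c+R_{bcad}v^d$ on $\gamma$ has $K_{(ij)c}=0$.
When $e=0$, the first two terms of $\xi$ form an exact Killing field of $g^0$.
Its derivative is the two-form $\Omega$ having components $\omega_{\mu\nu}$ in
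the coframe $((1+A_ix^i)dt,\,dx^i)$. In general, therefore, the coefficients of
$\zeta$ are bilinear in $v$ and $\partial^2e|_\gamma$, and each term of
$\nabla\xi-\Omega$ contains a factor of $e$ or of one of its derivatives. By i),
$\nabla\xi-\Omega$ is $O(\epsilon)$ together with its first two derivatives.

On $\gamma$ we have $\nabla_a\xi_b=\omega_{ab}$, by construction and the first
of Eqns.~(\ref{KT}). The second then gives $u^aK_{abc}=0$, while the Ricci and
cyclic identities give $K_{[ab]c}=0$. Hence $K_{abc}=0$, and so $k$ and
$\nabla k$ vanish on $\gamma$. Taylor's theorem now yields
\begin{equation}
\nabla_\mu\xi_\nu=\Omega_{\mu\nu}-x^iR_{\mu\nu id}|_\gamma\,v^d+O(\epsilon r^2),
\qquad |k|+r|\nabla k|=O(\epsilon r^2).
\label{xi}
\end{equation}

Define the momentum $P^a$ and the angular momentum $J^{ab}=-J^{ba}$ at
$\gamma(t)$ by the slice integral
\begin{equation}
P^av_a+\tfrac12J^{ab}\omega_{ab}=\int\chi\,j^0\sqrt{-g}\,d^3x ,
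\label{PJ}
\end{equation}
and set
\begin{equation}
F^a=\dot P^a+\tfrac12R^a{}_{bcd}u^bJ^{cd},\qquad
N^{ab}=\dot J^{ab}-2P^{[a}u^{b]}.
\label{FN}
\end{equation}
Differentiating (\ref{PJ}) and using (\ref{KT}), we find the exact law
\begin{equation}
F^av_a+\tfrac12N^{ab}\omega_{ab}
=\int\bigl(\chi\nabla_aj^a+j^i\partial_i\chi\bigr)\sqrt{-g}\,d^3x .
\label{balance}
\end{equation}

We need three facts about these quantities.

1. $|P|=O(m)$, $|J|=O(m\ell)$, and $P^0\ge(1-O(c))m$. The first two bounds
follow from (\ref{mu}) and (\ref{moments}), since $\xi=O(r)$ on a slice on which
$v=0$. For the third, take $v=dt$ and $\omega=0$ on the slice. The terms
$V_1[\theta h]-\theta V[h]$ of $q$ contribute $O(m^2/R+mR^2)$, so that
\[
P^0=\int U^{0i0}\,\partial_i\theta\,d^3x+O(m^2/R+m\ell).
\]
On $R\le r\le2R$, Eqn.~(\ref{UV}) gives
$16\pi U^{0i0}=\partial_jh_{ij}-\partial_ih_{jj}+O(m^2/R^3+m/R)$. Up to an error
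$O(cm)$, then, $P^0$ is the average of the integral in iii) with weight
$d\theta/dr$.

2. $|F|+|N|=O(m\Delta)$. The first term on the right of (\ref{balance})
contributes $O(m\Delta)$, by (\ref{div}), (\ref{mu}), (\ref{xi}) and
(\ref{moments}). The second is a flux through the shell $\rho/2\le r\le\rho$.
There, suppressing indices,
\[
W={\cal W}(g,h)\,\nabla h,\qquad
q={\cal Q}(g,h)\,\nabla h\,\nabla h+{\cal R}(g,h)\,{\rm Riem},
\]
where the coefficients are smooth and covariantly constructed, with ${\cal W}$
vanishing to first order and ${\cal R}$ to second order at $h=0$. Also
$\int|\partial\chi|\,d^3x=O(\rho^2)$. By linearity, there are two cases to
consider.

Let $\omega=0$ on the slice. In $\sqrt{-g}\,j^i$, replace $H$ by
$\frac12(H+H^\dagger)$; $g$ by the Minkowski metric plus the part of $e$
quadratic in $x$; the curvature by its value on $\gamma$; $\xi_\mu$ by
$v_\mu+\zeta_\mu$; and $\nabla\xi$ by the term linear in $x$ in (\ref{xi}). The
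resulting change is $O\bigl((\eta+\rho|A|+\epsilon\rho^3)m^2/\rho^4\bigr)$.
After these replacements $g$, $q$ and $\xi$ are even functions of $x$, while $W$
and $\nabla\xi$ are odd. So $\sqrt{-g}\,j^i$ is even, and its integral against
the odd function $\partial_i\chi$ vanishes. The true flux is therefore
$O(\eta m^2/\rho^2+\epsilon m^2\rho)=O(m\Delta)$.

Now let $v=0$ on the slice. Replace $H$ by $\langle H\rangle$; $g$ by the
Minkowski metric; the curvature by zero; $\xi_\mu$ by $x^j\omega_{j\mu}$; and
$\nabla\xi$ by $\omega$. The change in $\sqrt{-g}\,j^i$ is
$O\bigl((\eta/\rho+\rho|A|+\epsilon\rho^2)m^2/\rho^3\bigr)$. After these
replacements the flux is a rotation-invariant linear function of
$\omega_{\mu\nu}$, that is, of a pair of 3-vectors. It is therefore zero, and
the true flux is again $O(\eta m^2/\rho^2+\epsilon m^2\rho)$.

3. $P^a$ is timelike, and $(-P^aP_a)^{1/2}\ge\frac34m$. By (\ref{FN}) and
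properties 1 and 2, the Fermi components obey $dP^i/dt=O(m)$ and
$dJ^{i0}/dt=P^i+O(m\ell+m\Delta)$. Integrate the latter from $t$ to
$t+\sqrt\ell$, and use $|J|=O(m\ell)$. There results
$|P^i(t)|=O(m\sqrt\ell+m\Delta)=O(m\sqrt c)$, and the claim follows from
property 1.

We can now define the center of mass. Set
\[
X^a=\frac{J^{ab}P_b}{P^cP_c},\qquad z_0(t)=\exp_{\gamma(t)}X .
\]
Then $|X|=O(\ell)$, and $J^{ab}+2P^{[a}X^{b]}$ is orthogonal to $P_b$. Since
$\dot P=O(\epsilon m\ell+m\Delta)$, differentiation and (\ref{l2}) give
\begin{equation}
u^a+\dot X^a=\frac{u^bP_b}{P^cP_c}\,P^a+O(\Delta).
\label{Xdot}
\end{equation}

The laws (\ref{FN}) must be carried from $\gamma$ to $z_0$ without loss of
accuracy. On the surface $(\lambda,t)\mapsto\exp_{\gamma(t)}(\lambda X)$,
$0\le\lambda\le1$, let $T=\partial_\lambda$ and $Y=\partial_t$, and let
$D_\lambda$ and $D_t$ be the covariant derivatives. Then $|T|=O(\ell)$ and
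$D_\lambda Y=D_tT$. The Jacobi field $Y$ has initial value $u$ and initial
derivative $\dot X$, and so is bounded. Extend $P$ and $J$ over the surface by
\[
D_\lambda P^a=-\tfrac12R^a{}_{bcd}T^bJ^{cd},\qquad
D_\lambda J^{ab}=2P^{[a}T^{b]} .
\]
The bounds $|P|=O(m)$ and $|J|=O(m\ell)$ persist. With $\Pi$ denoting parallel
transport from $\lambda=0$ to $\lambda=1$, these equations and the Jacobi
equation give
\begin{equation}
\begin{gathered}
Y|_1=\Pi(u+\dot X)+O(\epsilon\ell^2),\qquad
P|_1=\Pi P+O(\epsilon m\ell^2),\\
J^{ab}|_1=\Pi(J^{ab}+2P^{[a}X^{b]})+O(\epsilon m\ell^3).
\end{gathered}
\label{shift}
\end{equation}
Extend $F$ and $N$ by (\ref{FN}), with $D_t$ and $Y$ in place of the dot and
$u$. Commuting $D_\lambda$ with $D_t$, we find
\begin{align*}
D_\lambda N^{ab}&=2F^{[a}T^{b]}+O(\epsilon\ell|J|),\\
D_\lambda F^a&=-\tfrac12R^a{}_{bcd}T^bN^{cd}+O(\epsilon\ell|J|)\\
&\qquad+R^a{}_{bcd}\bigl(P^bT^cY^d+T^bY^cP^d+Y^bP^cT^d\bigr).
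\end{align*}
The last term, whose summands are of first order in $\ell$, vanishes by the
cyclic identity. By property 2, Eqn.~(\ref{l2}) and Gronwall's inequality, $F$
and $N$ are still $O(m\Delta)$ at $\lambda=1$.

At $\lambda=1$, write $P^a=Mn^a$ with $n^a$ a future-directed unit vector, and
set $S^{ab}=J^{ab}$. The asserted bounds on $M$ and $|S|$ hold. By (\ref{Xdot})
and (\ref{shift}), the tangent $Y$ of $z_0$ is, up to $O(\Delta)$, a multiple of
$n^a$ by a factor close to $1$. So $z_0$ is timelike, with unit tangent
$w_0^a=n^a+O(\Delta)$. Let $s$ be, for now, its proper time, and set
$f^a=-R^a{}_{bcd}w_0^bS^{cd}/2M$. The bounds on $F$ and $N$ become
\[
\frac{D(Mn^a)}{ds}=Mf^a+O(m\Delta),\qquad \frac{DS^{ab}}{ds}=O(m\Delta).
\]
Since $f^a$ is bounded and orthogonal to $w_0^a$, it follows that
\begin{equation}
dM/ds=O(m\Delta),\qquad Dn^a/ds=f^a+O(\Delta).
\label{ndot}
\end{equation}
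Eqn.~(\ref{shift}) also gives $S^{ab}n_b=O(m\ell\Delta)$.

There remains the difference $w_0-n$, which is small but may oscillate rapidly.
We remove it by a displacement of size $O(\Delta)$. In Fermi coordinates, set
\[
y^\mu(s)=\int_{s'\le s}\exp(s'-s)\,(w_0^\mu-n^\mu)(s')\,ds',\qquad
z^\mu=z_0^\mu-y^\mu ,
\]
the integral extending over the domain of $z_0$. Then $y+dy/ds=w_0-n$, and both
$y$ and $dy/ds$ are $O(\Delta)$. Hence $dz/ds=n+y$ and
$d^2z/ds^2=dn/ds+O(\Delta)$. The Christoffel symbols and their first derivatives
are bounded, so (\ref{ndot}) implies
\[
\frac{d^2z^\mu}{ds^2}+\Gamma^\mu_{\alpha\beta}(z)\,
\frac{dz^\alpha}{ds}\frac{dz^\beta}{ds}=f^\mu+O(\Delta).
\]
Assign to $z(s)$ the mass, and the spin components, found at $z_0(s)$. Since
$dz/ds=w_0+O(\Delta)$, passing to the proper time of $z$, and evaluating $f$ on
$z$, change this equation only by $O(\Delta)$. This gives (\ref{main}). The same
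changes alter $DS/ds$ and $S^{ab}w_b$ by amounts allowed in (\ref{aux}), and the
proof is complete.$\ \ \Box$
\\

The proof also contains the theorem of \cite{EG}, in quantitative form. Keep the
bounds in i), but impose no field equation, and drop ii)--iv). Suppose instead
that $\tilde g_{ab}$ is given on $r\le R\le cL$, with $|h|\le c$ and
$|\nabla h|\le\delta$. Let $\tilde T^{ab}$ be symmetric and $\tilde g$-conserved,
satisfy the dominant energy condition, and vanish at $r=R$. Let
$\int\tilde T^{00}\sqrt{-g}\,d^3x$ lie between $m$ and $\kappa m$ on every slice.
Then the conclusions of the Theorem hold with $\ell=R$ and
$\Delta=\epsilon R^2/L^3+\delta$, provided $\Delta L\le c$. To see this, set
$L=1$, and take $j^a=\tilde T^{ab}\xi_b$ and $\chi=1$. The energy condition gives
$|\tilde T|=O(\tilde T^{00})$, and so
$\nabla_aj^a=O\bigl((\epsilon R^2+\delta)\tilde T^{00}\bigr)$. Properties 1 and 2
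follow at once, and the rest of the proof uses no other information about the
body.

Now assume the hypotheses of \cite{EG}. Near any point of $\gamma$, the bounds
in i) hold on a segment of length $3L$, for some $L$. Take $\tilde T$ to be the
Einstein tensor of $\tilde g$. By conservation and Gronwall's inequality, its
energy is positive and varies by a bounded factor on that segment. Let $R$ and
$\delta$ tend to zero. The curves $z$ then converge to $\gamma$, with bounded
tangents and with accelerations tending to zero. So $\gamma$ is a geodesic.

The term $\eta m/\rho^2$ in (\ref{Delta}) cannot be reduced by more than a
constant factor. Let $g$ be flat, so that $\epsilon=0$, and let $\gamma$ be
uniformly accelerated for all time, with $|A|$ a small fixed multiple of
$\eta m/\rho^2$, where $\eta\le1$. Let $\tilde g$ be the Schwarzschild metric of
mass $2m$, with $(t,x^i)$ as its isotropic coordinates. Then $H$ differs from
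that of the Schwarzschild field in inertial coordinates by $O(|A|\rho)$, and
i)--iv) hold. Any nearby curve whose unit tangent has bounded Fermi components
gains rapidity $|A|t+O(1)$ in a proper time at most $2t$. The supremum of its
acceleration is therefore at least $|A|/2$.

The Newtonian term is also attained, by the center of mass defined above. Recall
\cite{BW} that an axisymmetric harmonic function $\psi(\varpi,Z)$ determines a
static vacuum metric with $g_{tt}=-\exp2\psi$. Its axis can be made regular on
both sides of a group of sources precisely when the total Newtonian force on
them vanishes. Set $L=1$, fix a small $\beta>0$, and take for the background
\[
\psi_0=\beta\bigl(Z^3-\tfrac32Z\varpi^2-\tfrac34R^2Z\bigr),
\]
with $\gamma$ at the origin. Then i) holds with $\epsilon=O(\beta)$. To obtain
$\tilde g$, add the potential of two point masses $m$, placed on the axis at
$Z=\pm R/2$. Since $\nabla\psi_0$ vanishes at both points, $\tilde g$ is regular
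for $r\ge R$. Take $\rho=4R$ and $\eta=8\kappa$, and let $R\to0$ with $m=o(R^4)$.
Then $\Delta=(1+o(1))\epsilon R^2$.

Measured in units of $R$, this configuration depends smoothly on $\beta R^3$ and
$m/R$, and $h=0$ when $m=0$. So ii) holds with a fixed $\kappa$, and the
integral in iii) is $(2+o(1))m$. By staticity and time reflection, $P^i=0$,
$J^{ij}=0$, and $z=z_0$ is a static world line. By (\ref{shift}), $S=O(mR^3)$.
When $\beta R^3=0$, the symmetry $x\to-x$ makes $J^{i0}$ vanish, so $X=o(R)$ by
continuity. The acceleration of $z$ is thus $(\frac34+o(1))\beta R^2$, while the
spin term is $O(R^3)$. The left side of (\ref{main}) is of the order of
$\Delta$.

For a compact body the error can be brought below $m/L^2$, the order of the
gravitational self-force. Set $L=1$, and note first that the background need not
be exactly vacuum: it suffices that $|G_{ab}|=O(\epsilon m^2)$. In that case $q$
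acquires a term $O(\epsilon m^2)$, which lies within the errors already allowed.
Further, $\tau^{[ab]}$ and $\nabla_a\tau^{ab}$ are bilinear in $G_{ab}$ and in
$\theta h$ or its derivative, and add only $O(\epsilon m^3\rho)$ to
(\ref{balance}). We may therefore take for $g$ a fixed vacuum metric plus a
smooth solution, of order $m$, of the linearized vacuum equation, such as the
regular field of \cite{DW}. Suppose that, with this background, $R$ is a large
fixed multiple of $m$, that $A$ and $dA/dt$ are $O(m)$, and that
\begin{equation}
h_{\mu\nu}=\frac{2M_0}{r}\,\delta_{\mu\nu}+m\,r\,E_{\mu\nu}(t,x/r)
+O(mr^2+m^2/r^2).
\label{sing}
\end{equation}
Here $M_0=2m$, say, so that iii) holds; $E$ is even in $x$, and bounded with its
first derivatives; and the remainder has first derivatives $O(mr+m^2/r^3)$. This
is the form of the singular field found in perturbation theory \cite{PPV}. Then
iv) holds with $\eta=O(\rho^3+m/\rho)$, so that
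$\Delta=O(m\rho+m^2/\rho^3)$. The choice $\rho=m^{1/4}$ gives
\[
\Delta=O(m^{5/4}).
\]
Thus, under the hypothesis (\ref{sing}), the body moves as a spinning test body
in the corrected background. This is the first-order self-force law, here with
an error bound and with no assumption of smooth dependence on the mass.

The Theorem has limitations. Its hypotheses are a priori bounds on a given
solution, and we have not shown that they propagate from initial data. It does
not single out a preferred background or self-field. Rather, it applies to every
splitting that satisfies i)--iii), and the term $\eta m/\rho^2$ accounts for
that freedom. The center of mass likewise depends on the splitting, on $\gamma$,
and on the cutoffs. Finally, we have not computed $c$ and $C$, and do not know
whether the term $\epsilon m\rho/L^3$ in (\ref{Delta}) is needed.

\end{document}
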